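\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\M}{{\mathcal M}_H(r,d)}
\newcommand{\Ms}{{\mathcal M}^s_H(r,d)}
\newcommand{\NH}{{\mathcal N}_H(r,d)}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
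\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\baselineskip=15pt

\title[Integrability of moduli of framed Higgs bundles]{Complete integrability and Lagrangian fibrations of the moduli space of framed Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a nonzero effective divisor on a compact Riemann surface $X$. Biswas, Logares and Pe\'on-Nieto proved that the moduli space $\M$ of Higgs bundles framed along $D$ is symplectic, and that forgetting the framing is a Poisson map. We prove that this symplectic variety is completely integrable, whatever the multiplicities of $D$. The Hitchin map extends to a surjection onto an affine space of half the dimension, with complete commuting flows, whose general fiber is a commutative algebraic group. For reduced $D$ this map is flat and all its fibers are Lagrangian. In genus at least two we show that the forgetful map belongs to a full dual pair with irreducible fibers, and we compute the regular functions on $\M$. It follows that abelian varieties cannot occur as general fibers, and that for $r\geq5$ a Lagrangian fibration of $\M$ over an affine variety exists if and only if $D$ is reduced.
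\end{abstract}

\maketitle

\section{Introduction}

Hitchin established two facts in \cite{Hi} about the moduli space of Higgs bundles on a compact Riemann surface: it is holomorphic symplectic, and the characteristic polynomial of the Higgs field makes it a completely integrable system. By Laumon's theorem on the nilpotent cone \cite{La}, even the most singular fiber of this system is Lagrangian. For framed Higgs bundles only the first of these statements has been available. This paper is about the other two.

Let $X$ be a compact connected Riemann surface of genus $g_X$, and let $D=\sum_i n_ix_i$ be a nonzero effective divisor of degree $n$. We assume throughout that $r\geq2$ and $2g_X-2+n>0$. A framed Higgs bundle $(E,\delta,\theta)$ consists of a vector bundle $E$ of rank $r$ and degree $d$, an isomorphism $\delta:E|_D\to\cO_D^{\oplus r}$, and a section $\theta$ of $\End(E)\otimes K_X(D)$. It is (semi)stable when $(E,\theta)$ is. Write $\M$ for the moduli space of semistable triples, $\Ms$ for its stable locus, and $\NH$ for the moduli space of stable pairs $(E,\theta)$. The last space has the Poisson structure of Bottacin \cite{Bo} and Markman \cite{Ma}.

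Biswas, Logares and Pe\'on-Nieto proved that $\M$ has an exact symplectic form $\Psi$, and that the forgetful map $Q:\Ms\to\NH$ is Poisson \cite[Theorems 3.4 and 4.1]{BLP1}. They also observed that the Hitchin map $h$ is not a completely integrable system on $\M$. It has $nr(r-1)/2$ components too few, and its fibers involve a noncommutative group. For reduced $D$ they obtained additional functions locally, and a subvariety with semiabelian fibers on which $\Psi$ may degenerate \cite[\S5]{BLP1}. In \cite{BLP2} they treated principal bundles, again for reduced $D$. The Hitchin functions in the presence of level structures are also studied in \cite{FFT} and \cite{KZ}, and Gavrilov \cite{Ga} showed that on $\mathbb P^1$ a framing at infinity leads to generalized Jacobians. Recently, for reduced $D$, Lee and Lee \cite{LL} described the symplectic leaves of $\NH$, and Gurjar and Logares \cite{GL} computed the regular functions on $\Ms$.

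Our main result is that $(\M,\Psi)$ is completely integrable for every $D$. Put $N=r^2(g_X-1+n)=\frac12\dim\M$.

\begin{enumerate}
\item \emph{The Hitchin map extends to a surjective morphism $F:\M\to\C^N$ whose components Poisson commute and have complete flows. Its general fiber is a torsor under an explicit connected commutative algebraic group, and the flows are translations} (Theorem \ref{thm:int}).
\end{enumerate}

The added functions are the Gelfand--Zeitlin functions of the polar part $\mu$ of the Higgs field. This way of completing a system is Thimm's method \cite{GS}, and we use it in the complex form due to Kostant and Wallach \cite{KW}, over the ring of functions on $D$.

One would like all the fibers to be Lagrangian, as they are for Hitchin's system. Whether this can be achieved depends on $r$ and on $m=\max_i n_i$.

\begin{enumerate}
\setcounter{enumi}{1}
\item \emph{If $(r-2)(m-1)\leq1$, then $h$ extends to a flat surjective morphism $\M\to\C^N$ all of whose fibers are Lagrangian. If $m=1$ or $r=2$, then $F$ is such a morphism} (Theorem \ref{thm:flat}).

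\item \emph{If $g_X\geq2$ and $(r-3)(m-1)\geq2$, then every morphism from $\M$ to an affine variety has a fiber which is not isotropic} (Theorem \ref{thm:no}).
\end{enumerate}

For $g_X\geq2$ these two theorems decide the question in all cases but two, namely $r=3$ with $m\geq3$, and $r=4$ with $m=2$. We leave those open. The proof of (3) uses a description of the regular functions on $\M$, which extends that of \cite{GL} to arbitrary $D$ (Theorem \ref{thm:fun}). The same description shows that no choice of functions can replace the groups in (1) by abelian varieties (Corollary \ref{cor:ab}).

We also strengthen the theorem on the Poisson map.

\begin{enumerate}
\setcounter{enumi}{3}
\item \emph{If $g_X\geq2$, then $Q$ and $\mu$ form a full dual pair with irreducible fibers. The symplectic leaves of $\NH$ correspond bijectively to coadjoint orbits, and $\Ms$ has the least dimension among symplectic realizations of $\NH$} (Theorem \ref{thm:dual} and Corollary \ref{cor:leaves}).
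\end{enumerate}

Apart from nonemptiness and connectedness, this picture of the leaves goes back to \cite{Bo,Ma}. For reduced $D$, connectedness is proved in \cite{LL}, in any genus, assuming that generic parabolic weights exist.

\section{Framed Higgs bundles and their polar parts}

\subsection{The moduli space}

Put $L=K_X(D)$. We recall from \cite[\S\S2--3]{BLP1} (see also \cite[\S2]{GL}) that $\M$ is a fine moduli space, and a smooth irreducible quasi-projective variety of dimension $2N$. Its tangent space at $(E,\delta,\theta)$ is the first hypercohomology of
\begin{equation}\label{eq:cx}
[\theta,\,\cdot\,]\,:\,\End(E)(-D)\longrightarrow\End(E)\otimes L .
\end{equation}
The form $\Psi$ is given by cup product and trace. We have $\Psi=d\Phi$, where $\Phi$ pairs $\theta$, by Serre duality, with the Kodaira--Spencer class of $(E,\delta)$ in $H^1(X,\End(E)(-D))$. This definition of $\Phi$ makes sense for any family of framed Higgs bundles, semistable or not. Universal nonzero constants in these forms play no role, and we suppress them.

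Fix a local coordinate $z_i$ at each $x_i$, and put
$$
R=H^0(\cO_D)=\prod_i\C[z_i]/(z_i^{n_i}).
$$
We trivialize $L|_D$ by the forms $z_i^{-n_i}dz_i$. The sum of residues becomes a linear form $\res:R\to\C$. The pairing $\langle\xi,u\rangle=\res\tr(\xi u)$ identifies $\gl_r(R)$ with its dual, and coadjoint orbits with conjugacy classes. The complex algebraic group $\GL_r(R)$ acts on $\M$ by $\delta\mapsto g\delta$, and $\C^\times$ acts trivially. The dual of the Lie algebra of $\GL_r(R)/\C^\times$ is
$$
\fp=\{\xi\in\gl_r(R)\,:\,\res\tr\xi=0\}.
$$
By the residue theorem, the polar part defines an equivariant morphism
$$
\mu:\M\longrightarrow\fp,\qquad (E,\delta,\theta)\longmapsto\delta\circ\theta|_D\circ\delta^{-1}.
$$

We regard a point $b$ of $\cH=\bigoplus_{j=1}^rH^0(X,L^j)$ as the polynomial $\lambda^r+b_1\lambda^{r-1}+\dots+b_r$. The Hitchin map $h:\M\to\cH$ is $\det(\lambda-\theta)$. By Riemann--Roch,
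\begin{equation}\label{eq:dimH}
\dim\cH=N-\frac{nr(r-1)}2 .
\end{equation}
Let $\pi:X_b\to X$ be the spectral curve of $b$. We have $\pi_*\cO_{X_b}=\bigoplus_{j=0}^{r-1}L^{-j}$, so $X_b$ is connected. It is smooth for general $b$, because $L^r$ has a section $b_r$ with simple zeros and $\lambda^r+b_r$ then defines a smooth curve.

\subsection{Hamiltonian vector fields}

The following lemma is well known (compare \cite{Hi,Ma}).

\begin{lemma}\label{lem:ham}
\mbox{}
\begin{enumerate}
\item The map $\mu$ is a moment map for the action of $\GL_r(R)/\C^\times$.
\item Let $y\notin D$, let $1\leq j\leq r$, and let $\beta$ be a meromorphic section of $L^{1-j}$ near $y$. The Hamiltonian flow of $\frac1j\Res_y(\beta\tr\theta^j)$ reglues $E$ along a punctured disc at $y$ by $\exp(\tau\beta\theta^{j-1})$. It exists for all $\tau\in\C$, and it preserves $h$ and $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
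For $y\in X$, cover $X$ by a small disc $\Delta$ around $y$ and by $U=X\setminus\{y\}$. A cocycle for \eqref{eq:cx} is a triple $v=(s,\phi_\Delta,\phi_U)$ with $\phi_\Delta-\phi_U=[\theta,s]$. Here $s$ is the variation of the gluing, and $\phi_\Delta,\phi_U$ are the variations of $\theta$ in trivializations of the deformation that respect the framing. The cup product reads
$$
\Psi(v,v')=\Res_y\tr(s\phi'_\Delta-s'\phi_U).
$$
If $[\theta,s]$ is a holomorphic section of $\End(E)\otimes L$ on $\Delta$, then $v_s=(s,[\theta,s],0)$ is a cocycle, and
\begin{equation}\label{eq:vs}
\Psi(v_s,v')=\Res_y\tr(s\phi'_\Delta).
\end{equation}

Take $y=x_i$ and $s$ holomorphic on $\Delta$. Then $v_s$ is the infinitesimal change of framing by the jet of $s$, and \eqref{eq:vs} is the derivative along $v'$ of the corresponding component of $\mu$. This gives (1).

Take $y\notin D$ and $s=\beta\theta^{j-1}$. Then \eqref{eq:vs} is the derivative of the function in (2). As $s$ commutes with $\theta$, regluing by $\exp(\tau s)$ yields framed Higgs bundles with the same $h$ and $\mu$, and it integrates $v_s$. Every $\theta$-invariant subbundle is preserved by $s$. Regluing therefore gives a degree-preserving bijection between invariant subbundles, so it preserves semistability.
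\end{proof}

The functions in (2) generate the algebra $h^*\cO(\cH)$. Indeed, every linear form on $H^0(X,L^j)$ is $\Res_y(\beta\,\cdot\,)$ for some $\beta$, and Newton's identities relate the $\tr\theta^j$ to $h$.

\subsection{Cyclic polar parts}

Call $a\in\gl_k(R)$ \emph{cyclic} if $R^k$ is generated by one vector under $R$ and $a$. By Nakayama's lemma this can be tested at the points $x_i$. If $a$ is cyclic with characteristic polynomial $p$, then $R^k\cong R[\lambda]/(p)$. Hence cyclic matrices with the same characteristic polynomial are conjugate.

The pair $(h,\mu)$ takes values in
$$
\cA=\{(b,\xi)\in\cH\times\fp\,:\,\det(\lambda-\xi)=b|_D\}.
$$
The restriction $H^0(X,L^j)\to R$ is surjective for $j\geq2$, and has image $\ker(\res)$ for $j=1$. So $\cA$ is a bundle of affine spaces over $\fp$.

\begin{lemma}\label{lem:exist}
If $(b,\xi)\in\cA$ and $\xi$ is cyclic, then $(b,\xi)$ lies in the image of $\M$.
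\end{lemma}

\begin{proof}
For $\tau\in\C$ put $b_\tau=(\tau^jb_j)_j$. Let $\theta_\tau$ be multiplication by $\lambda$ on $\pi_*\cO_{X_{b_\tau}}=\bigoplus_{j=0}^{r-1}L^{-j}$.

Take $y\notin D$ and $1\leq k<r$. Choose a monic factor $q$ of degree $k$ of the polynomial $b(y)$. The ideal generated by $\tau^kq(\lambda/\tau)$ in the fiber $\C[\lambda]/(b_\tau(y))$ is a $\theta_\tau$-invariant subspace of codimension $k$, depending algebraically on $\tau$. The sections whose value at $y$ lies in it form a new family of Higgs bundles. At $\tau=0$ this modification lowers by one the degrees of the first $k$ summands.

Initially the degrees of consecutive summands drop by $\deg L\geq1$. We may therefore make such modifications at distinct points, and then tensor with a line bundle, so that the summands at $\tau=0$ have nonincreasing degrees, differing by at most one, with sum $d$. The field $\theta_0$ maps each summand but the last nontrivially to the next. Its invariant subbundles are thus the sums of the last few summands, and these have slope at most $d/r$.

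So the member at $\tau=0$ is semistable, and hence so is the member at some $\tau\neq0$. Its rescaled field $\tau^{-1}\theta_\tau$ has characteristic polynomial $b$ and is cyclic along $D$. A suitable framing turns its polar part into $\xi$.
\end{proof}

For smooth $X_b$, put $D_b=\pi^*D$. Let $J_b$ be the generalized Jacobian of $(X_b,D_b)$, that is, the group of line bundles of degree zero on $X_b$ trivialized on $D_b$ \cite[Chapter V]{Se}. It is a connected commutative algebraic group, with Lie algebra
$$
H^1(X_b,\cO(-D_b))=\bigoplus_{j=1}^rH^1(X,L^{1-j}(-D))=\cH^*.
$$

\begin{lemma}\label{lem:jac}
Let $(b,\xi)\in\cA$, with $X_b$ smooth and $\xi$ cyclic. The fiber of $(h,\mu)$ over $(b,\xi)$ is a $J_b$-torsor. The flows of Lemma \ref{lem:ham}(2) are translations on it, and their vector fields span the Lie algebra of $J_b$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.6]{BNR}, the pairs with characteristic polynomial $b$ are the direct images of the line bundles $\mathcal L$ of a fixed degree on $X_b$. They are all stable. A framing with $\mu=\xi$ is an isomorphism of $R[\lambda]$-modules from $\mathcal L|_{D_b}$ to $R^r$, where $\lambda$ acts on $R^r$ by $\xi$. This last module is free of rank one over $\cO_{D_b}$. So $J_b$ acts simply transitively on the fiber, by tensor product. Regluing by $\exp(\tau\beta\theta^{j-1})$ amounts to tensoring with the line bundle whose transition function is $\exp(\tau\beta\lambda^{j-1})$.
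\end{proof}

\section{Poisson maps and symplectic leaves}

Two Poisson maps out of a symplectic manifold form a \emph{full dual pair} if they are surjective submersions and the tangent spaces to their fibers are the symplectic orthogonals of each other \cite{We}. We give $\fp$ its Lie--Poisson structure, with the sign that makes $\mu$ Poisson.

\begin{theorem}\label{thm:dual}
Let $g_X\geq2$. The maps
$$
\NH\,\stackrel{Q}{\longleftarrow}\,\Ms\,\stackrel{\mu}{\longrightarrow}\,\fp
$$
form a full dual pair, and all fibers of both maps are irreducible.
\end{theorem}

\begin{proof}
Stable pairs are simple, so $Q$ is a principal bundle for the connected group $\GL_r(R)/\C^\times$. It is Poisson by \cite[Theorem 4.1]{BLP1}. Being the moment map of a free action, $\mu$ is a submersion on $\Ms$, and $\ker d\mu=(\ker dQ)^\perp$. Thus $Y=\mu^{-1}(\xi)\cap\Ms$ is smooth of pure dimension
$$
\nu=2r^2(g_X-1)+r^2n+1 .
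$$
We must show that $Y$ is nonempty and irreducible.

Fix $(E,\delta)$ and put $e=h^0(\End E)$. The Higgs fields with polar part $\xi$ form either the empty set or a torsor under $H^0(\End(E)\otimes K_X)$, which has dimension $r^2(g_X-1)+e$. If $e=1$, the obstruction to their existence is $\res\tr\xi\in H^1(\End(E)\otimes K_X)=\C$, and this is zero. So the open part $Y^\circ\subset Y$ where $E$ is stable is an affine bundle over the moduli space of framed stable bundles. It is nonempty and irreducible.

Stratify the stack of nonstable bundles by $e$. A stratum of codimension $c$ in the stack of all bundles contributes to $Y$ a set of dimension at most
$$
\big(r^2(g_X-1)-c\big)+r^2n+\big(r^2(g_X-1)+e\big)=\nu+(e-1)-c .
$$
We always have $c>e-1$. For $e=1$ this holds because stable bundles are dense. For $e\geq2$ it follows from the theorem that, in genus at least two, the $\mathrm{PGL}_r$-bundles with automorphism group of dimension $k>0$ have codimension greater than $k$ (\cite[Proposition 2.1.2]{BD}; see also \cite{BKV}). Hence $Y^\circ$ is dense in $Y$.
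\end{proof}

\begin{corollary}\label{cor:leaves}
Let $g_X\geq2$.
\begin{enumerate}
\item The map $O\mapsto Q(\mu^{-1}(O)\cap\Ms)$ is a bijection from the coadjoint orbits in $\fp$ to the symplectic leaves of $\NH$. The leaf of $O$ has dimension $2r^2(g_X-1)+2+\dim O$.
\item A holomorphic symplectic manifold with a surjective Poisson submersion onto $\NH$ has dimension at least $\dim\M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The image of the Poisson tensor of $\NH$ is $dQ((\ker dQ)^\perp)=dQ(\ker d\mu)$. This is the tangent space of the submanifolds in (1). They partition $\NH$, and they are nonempty and connected by Theorem \ref{thm:dual}. This gives (1).

The Poisson tensor has corank $r^2n-1$ along the leaf of $O=\{0\}$. In a realization as in (2), the covectors in its kernel pull back to covectors whose Hamiltonian vectors are tangent to the fiber. So the fiber has dimension at least $r^2n-1$, which is the fiber dimension of $Q$.
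\end{proof}

\section{Completing the Hitchin system}

In this section the genus is arbitrary.

\subsection{Gelfand--Zeitlin functions over the divisor}

For $\xi\in\gl_r(R)$, let $\xi^{(k)}$ be its upper left $k\times k$ block, and put $p_k(\xi)=\det(\lambda-\xi^{(k)})$. We embed $\GL_k(R)$ in the upper left corner of $\GL_r(R)$.

Fix monic polynomials $p_k\in R[\lambda]$ of degree $k$, for $1\leq k\leq r$. Let $Y_p$ be the set of $\xi$ with $p_k(\xi)=p_k$ for all $k$, and put $R_k=R[\lambda]/(p_k)$. An element $u\in R_k^\times$ acts on $Y_p$ by conjugating $\xi$ by $u(\xi^{(k)})\in\GL_k(R)$. Indeed, this fixes $\xi^{(l)}$ for $l\leq k$ and conjugates $\xi^{(l)}$ for $l\geq k$. These actions commute: for $k<l$, applying $u\in R_k^\times$ and $u'\in R_l^\times$ in either order conjugates $\xi$ by the same matrix
\begin{equation}\label{eq:comm}
u(\xi^{(k)})\,u'(\xi^{(l)}).
\end{equation}
The next lemma carries results of \cite{KW} over to the ring $R$.

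\begin{lemma}\label{lem:gz}
The set $Y_p$ always contains a cyclic matrix. Suppose that $p_k$ and $p_{k+1}$ are coprime at every $x_i$, for all $k<r$. Then all elements of $Y_p$ are cyclic, and $\prod_{k<r}R_k^\times$ acts simply transitively on $Y_p$.
\end{lemma}

\begin{proof}
A matrix with ones on the subdiagonal and zeros below it is cyclic. With $p_0=1$, it satisfies
$$
p_{k+1}(\xi)=\lambda p_k(\xi)-\sum_{j=1}^{k+1}\xi_{j,k+1}\,p_{j-1}(\xi).
$$
Its columns can thus be chosen one after another so that it lies in $Y_p$.

Assume the coprimality. For $\xi\in Y_p$ write $\xi^{(k+1)}=\left(\begin{smallmatrix}a&v\\ w&c\end{smallmatrix}\right)$, and suppose inductively that $a=\xi^{(k)}$ is cyclic. Then
$$
p_{k+1}=(\lambda-c)\,p_k-w\,\mathrm{adj}(\lambda-a)\,v .
$$
This determines $c$, and requires $w\,\mathrm{adj}(\lambda-a)\,v$ to be the unit $-p_{k+1}$ of $R_k$. Columns and rows form free $R_k$-modules of rank one, and this expression is $R_k$-bilinear in $(w,v)$. Hence $v$ and $w$ are generators, and any other solution is $(wu^{-1},uv)$ for a unique $u\in R_k^\times$. Since $v$ is a cyclic vector for $a$, the last basis vector is cyclic for $\xi^{(k+1)}$.

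So if two elements of $Y_p$ have the same $k\times k$ block, a unique element of $R_k^\times$ makes their next blocks agree. The groups $R_l^\times$ with $l>k$ do not change that block. Simple transitivity follows by induction.
\end{proof}

\subsection{The integrable system}

Let $\cB$ be the affine space of tuples $(b,p_1,\dots,p_{r-1})$, with $b\in\cH$ and $p_k\in R[\lambda]$ monic of degree $k$. It has dimension $N$ by \eqref{eq:dimH}. Define
$$
F=(h,\,p_1\circ\mu,\,\dots,\,p_{r-1}\circ\mu)\,:\,\M\longrightarrow\cB .
$$
Put $p_r=b|_D$. Let $\cB^\circ\subset\cB$ be the dense open set where $X_b$ is smooth and the coprimality condition of Lemma \ref{lem:gz} holds.

\begin{theorem}\label{thm:int}
\mbox{}
\begin{enumerate}
\item The morphism $F$ is surjective.
\item The functions in $F^*\cO(\cB)$ Poisson commute, and their Hamiltonian vector fields on $\M$ are complete.
\item The morphism $F$ is smooth over $\cB^\circ$. Its fiber over $(b,p_1,\dots,p_{r-1})\in\cB^\circ$ is Lagrangian, and is a torsor under the connected commutative algebraic group
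\begin{equation}\label{eq:group}
J_b\times\prod_{k=1}^{r-1}\big(R[\lambda]/(p_k)\big)^\times .
\end{equation}
The Hamiltonian vector fields of the $N$ components of $F$ form a basis of the invariant vector fields on this torsor.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a point of $\cB$, Lemma \ref{lem:gz} provides a cyclic $\xi\in Y_p$. It lies in $\fp$ because $\tr\xi=-b_1|_D$. Now (1) follows from Lemma \ref{lem:exist}.

The algebra $F^*\cO(\cB)$ is generated by the functions of Lemma \ref{lem:ham}(2) and the functions
\begin{equation}\label{eq:gzf}
\tfrac1j\res\big(c\tr(\mu^{(k)})^j\big),\qquad c\in R,\quad 1\leq j\leq k<r .
\end{equation}
The former have complete flows which preserve $F$. As a function of $\mu$, \eqref{eq:gzf} has differential $s=c\,(\mu^{(k)})^{j-1}\in\gl_k(R)$. By Lemma \ref{lem:ham}(1), its Hamiltonian vector is the infinitesimal action of $s$. Conjugation by $\exp(\tau s)$ fixes $\mu^{(k)}$, and hence $s$. So the flow is $\delta\mapsto\exp(\tau s)\delta$, which is complete and preserves $F$. Thus the generators commute. The Hamiltonian field of a polynomial in the generators is a combination of their fields, with coefficients constant on the fibers of $F$. This proves (2).

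Consider a fiber over $\cB^\circ$. The group $R_k^\times$ acts on it by $\delta\mapsto u(\mu^{(k)})\delta$. These actions commute with one another by \eqref{eq:comm}. They commute with $J_b$, whose action preserves $\mu$ and commutes with $\GL_r(R)$. The map $\mu$ from the fiber to $Y_p$ is equivariant, so Lemmas \ref{lem:jac} and \ref{lem:gz} show that \eqref{eq:group} acts simply transitively. The elements $c\lambda^{j-1}$ span the Lie algebra of $R_k^\times$. Together with Lemma \ref{lem:jac}, this shows that the Hamiltonian fields are invariant and span the $N$-dimensional Lie algebra of \eqref{eq:group}. Hence $dF$ has rank $N$ along the fiber, and the fiber is Lagrangian by (2).
\end{proof}

\begin{remark}
The group \eqref{eq:group} is an extension of $\Jac(X_b)$ by an affine group. For reduced $D$ the general fiber of $F$ is a semiabelian variety. In contrast with \cite[\S5.2]{BLP1}, these fibers sweep out a dense open subset of the whole symplectic variety.
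\end{remark}

\section{Regular functions}

In this section $g_X\geq2$. Let $J$ be the generalized Jacobian of $(X,D)$, and $J^d$ the $J$-torsor of framed line bundles of degree $d$. Consider
$$
\rho=(\det,\,h,\,\mu)\,:\,\M\longrightarrow J^d\times\cA ,
$$
where $\det(E,\delta,\theta)=(\det E,\det\delta)$. For smooth $X_b$, let $P_b$ be the kernel of the norm map $\Nm:J_b\to J$. The norm is surjective, since $\Nm\circ\pi^*$ is the $r$-th power map. On the torsors of Lemma \ref{lem:jac} the map $\det$ is equivariant for $\Nm$, so the corresponding fibers of $\rho$ are $P_b$-torsors.

The next lemma is \cite[Lemma 3.1]{GL} when $D$ is reduced, and the same argument applies in general.

\begin{lemma}\label{lem:units}
For very general $b$, every principal divisor on $X_b$ supported over $D$ is the pullback of a divisor on $X$.
\end{lemma}

\begin{proof}
After translating $\lambda$ we may assume that $b_1=0$. Let $S$ parametrize such $b$ with $X_b$ smooth, together with an ordering of the roots of each $b(x_i)$. As $H^0(X,L^j)\to R$ is onto for $j\geq2$, the variety $S$ is irreducible. The roots give sections $y_{ij}$ of the family of spectral curves, which are distinct at a general point of $S$. For each $i$ there is also a point where $y_{i1}=\dots=y_{ir}$: take $\lambda^r+b_r$, where $b_r$ has simple zeros and vanishes at $x_i$.

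The locus in $S$ where a given divisor $\sum a_{ij}y_{ij}$ is principal is closed. Suppose that it is all of $S$, and that $a_{ij}\neq a_{ik}$ for some $i,j,k$. Exchanging these two roots and subtracting, we see that $y_{ij}-y_{ik}$ is a torsion section of the relative Jacobian. It vanishes somewhere, so it vanishes identically. This is impossible, as $X_b$ has positive genus. It is therefore enough to remove countably many proper closed subsets.
\end{proof}

\begin{lemma}\label{lem:anti}
For very general $b$, every regular function on $P_b$ is constant.
\end{lemma}

\begin{proof}
We first check that $P_b$ is connected. The formula for $\pi_*\cO_{X_b}$ shows that $\pi^*$ is injective on $\Jac(X)$. So the kernel of the dual map $\Nm:\Jac(X_b)\to\Jac(X)$ is connected. Since $\pi$ is unramified over $D$, the norm on framings is the product map $(R^\times)^r\to R^\times$, which is surjective with connected kernel. Thus $P_b$ is an extension of an abelian variety by a connected affine group of dimension $(r-1)n$.

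The regular functions on an algebraic group are those of its largest affine quotient (see \cite{Br}). So it suffices to show that a homomorphism $\chi$ from $P_b$ to $\mathbb G_a$ or $\mathbb G_m$ is trivial.

Define $q:J_b\to P_b$ by $q(x)=x^r(\pi^*\Nm x)^{-1}$. It is trivial on $\pi^*J$, and it is surjective because it restricts to the $r$-th power on $P_b$. Let $f$ be the composition of $\chi\circ q$ with the Abel--Jacobi map $X_b\setminus D_b\to J_b$. Since $\chi\circ q$ kills $\pi^*J$, the trace of $f$ to $X$ is constant in the additive case, and its norm is constant in the multiplicative case.

In the multiplicative case the divisor of $f$ is a pullback, by Lemma \ref{lem:units}. Its direct image is zero, so $f$ is constant. In the additive case $df$ is the pullback of an invariant form on $J_b$, so it lies in $H^0(X_b,K_{X_b}(D_b))$ \cite[Chapter V]{Se}. Hence $f$ belongs to
$$
H^0(X_b,\cO(D_b))=\bigoplus_{j=0}^{r-1}H^0(X,L^{-j}(D))=H^0(X,\cO_X(D)).
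$$
So $f$ comes from $X$, and it is constant because its trace is. The Abel--Jacobi image generates $J_b$, so $\chi$ is trivial in both cases.
\end{proof}

\begin{theorem}\label{thm:fun}
Let $g_X\geq2$. Then $\rho^*:\cO(J^d\times\cA)\to\cO(\M)$ is an isomorphism. In particular, every morphism from $\M$ to an affine variety is constant on every fiber of $\rho$.
\end{theorem}

\begin{proof}
Tensoring with $J$ preserves $h$ and $\mu$, and moves $\det$ transitively. By Lemma \ref{lem:exist}, the image of $\rho$ therefore contains all points at which $\xi$ is cyclic. Noncyclic matrices have codimension three in $\gl_r(\C)$ and are stable under adding scalars. So the remaining points have codimension three in the smooth variety $J^d\times\cA$. In particular $\rho^*$ is injective.

A regular function on $\M$ is constant on very general fibers of $\rho$, by Lemma \ref{lem:anti}. Hence it equals $\rho^*f$ for a rational function $f$. If $f$ had a polar divisor, then $1/f$ would be regular and zero at a general point of that divisor. Such a point is in the image of $\rho$, which contradicts the regularity of $\rho^*f$. So $f$ is regular.
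\end{proof}

The definition of algebraic complete integrability in \cite[\S5]{BLP1} asks for fibers that are open in abelian varieties. On $\M$ it has to be relaxed as in Theorem \ref{thm:int}.

\begin{corollary}\label{cor:ab}
Let $g_X\geq2$. No morphism from $\M$ to an affine variety has an open subset of an abelian variety as its general fiber.
\end{corollary}

\begin{proof}
The fiber through a general point contains a $P_b$-torsor. As $P_b$ has an affine subgroup of dimension $(r-1)n>0$, the fiber contains a rational curve.
\end{proof}

\section{Lagrangian fibrations}

A subvariety of $\M$ is \emph{isotropic} if $\Psi$ vanishes on its smooth locus, and \emph{Lagrangian} if in addition it has pure dimension $N$. Subvarieties of isotropic varieties are isotropic \cite[Proposition 1.3.30]{CG}.

\begin{definition}
A \emph{Lagrangian fibration} of $\M$ is a surjective morphism onto an affine variety all of whose fibers, with their reduced structure, are Lagrangian.
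\end{definition}

\subsection{The Liouville form on nilpotent Higgs fields}

We adapt Ginzburg's proof \cite{Gi} that the global nilpotent cone is Lagrangian.

Let $R'$ be $R$ or a ring $\C[t]/(t^a)$. Let $\Fl_k(R')$ be the complex variety of full flags of free direct summands of $(R')^k$. A matrix \emph{lowers} a flag if it maps each step into the previous one. Let $T$ be a smooth irreducible variety, and let $\xi:T\to\gl_k(R')$ lower $\ff:T\to\Fl_k(R')$. Locally choose $g:T\to\GL_k(R')$ carrying the standard flag to $\ff$, and put
$$
\alpha(\xi,\ff)=\langle\xi,\,dg\,g^{-1}\rangle .
$$
This one-form on $T$ does not depend on $g$, because $\xi$ is orthogonal to all matrices that preserve $\ff$.

\begin{lemma}\label{lem:liou}
Let $(E,\delta,\theta)$ be a family of framed Higgs bundles over $T$. If $\theta$ lowers a family $E_\bullet$ of full flags of subbundles, then $\Phi=\alpha(\mu,\delta(E_\bullet|_D))$.
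\end{lemma}

\begin{proof}
Locally on $T$ write $\delta=g\delta_0$, where $\delta_0$ takes $E_\bullet|_D$ to the standard flag. The Kodaira--Spencer class of $(E,\delta_0)$ is represented by a cocycle preserving $E_\bullet$, so it pairs to zero with $\theta$. The class of $(E,\delta)$ differs from it by the image of $dg\,g^{-1}$ under the connecting map $\gl_r(R)\to H^1(\End(E)(-D))$. The Serre dual of this map is $\theta\mapsto\mu$.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that $\xi$ lowers $\ff:T\to\Fl_k(R')$ and that $\xi^{(l)}$ lowers $\ff':T\to\Fl_l(R')$. Then $\alpha(\xi,\ff)=\alpha(\xi^{(l)},\ff')$ in each of the following cases:
\begin{enumerate}
\item $R'=\C$ and $l=k-1$;
\item $R'=\C[t]/(t^a)$, $k=2$ and $l=1$;
\item $R'=\C[t]/(t^2)$ and $k=l=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\GL_l(R')$ has finitely many orbits on $\Fl_k(R')\times\Fl_l(R')$. Granting this, a dense open subset of $T$ maps into one orbit. There, $(\ff,\ff')$ is locally the translate of a constant pair by some $g:T\to\GL_l(R')$, and both forms equal $\langle\xi^{(l)},dg\,g^{-1}\rangle$.

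In case (1) the claim is the classical fact that a Borel subgroup of $\GL_{k-1}(\C)$ has finitely many orbits on $\Fl_k(\C)$; see \cite{Ha}. In case (2) every orbit contains a point $[1:t^j]$ or $[t^j:1]$.

In case (3) we have the tangent group of $\GL_3(\C)$ acting on the tangent bundle of $\Fl_3(\C)^2$. By the Bruhat decomposition, it suffices to show that $B\cap B'$ has finitely many orbits on $\gl_3/(\mathfrak b+\mathfrak b')$ for any two Borel subgroups $B,B'$. If $B\neq B'$, this space is a sum of at most two root spaces with linearly independent roots, and a maximal torus already has finitely many orbits. If $B=B'$, the space has coordinates $x_{21},x_{32},x_{31}$. The set $x_{31}\neq0$ is one orbit, and the torus has finitely many orbits on $x_{31}=0$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $f=(f_1,\dots,f_N)$ consist of polynomials in $h$ and $\mu$ that Poisson commute on $\M$ and are homogeneous of positive degree in $\theta$. Suppose that $\Phi=0$ for every family of framed Higgs bundles, semistable or not, over a smooth variety on which $f=0$. Then $f:\M\to\C^N$ is flat, and its nonempty fibers are Lagrangian.
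\end{lemma}

\begin{proof}
The stack of framed bundles is smooth of dimension $N$. Take a smooth chart $S$ of it, of relative dimension $e$. The pairs $(s,\theta)$, with $s\in S$ and $\theta$ a Higgs field on $E_s$, form a closed cone $S'\subset T^*S$ by the dual of the Kodaira--Spencer map. The Liouville form of $T^*S$ restricts to $\Phi$. By hypothesis the zero fiber of $f$ on $S'$ is isotropic, so its dimension is at most $\dim S=N+e$.

The local fiber dimension of $f$ on $S'$ is upper semicontinuous, and it is invariant under rescaling $\theta$. Letting $\theta$ tend to zero, we see that it is at most $N+e$ everywhere. The semistable part of $S'$ is smooth of relative dimension $e$ over $\M$. So the fibers of $f$ on $\M$ have dimension at most $N$. Source and target are smooth, and hence $f$ is flat.

The general fiber is smooth, and it is Lagrangian because the $f_i$ commute. Let $Z$ be a component of any fiber $f^{-1}(c)$. Take a general line through $c$, with a coordinate $\sigma$ vanishing at $c$. By flatness, $Z$ is a divisor in a component $W$ of the preimage of this line, and $W$ dominates the line. On the normalization of $W$, near a general point over $Z$, we can write $\sigma=u^k$ with $u$ a local coordinate defining the preimage of $Z$. As $\Psi$ vanishes on the general fibers of $\sigma$, we have $\Psi\wedge d\sigma=0$. Then $\Psi\wedge du=0$, so $\Psi$ vanishes on $u=0$.
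\end{proof}

\subsection{Existence}

For rank three with double poles we need a second completion of $h$, by Gaudin Hamiltonians (compare \cite{FFT}). Write the component of $\mu$ at $x_i$ as a polar part
$$
A_i(z)\,dz,\qquad A_i(z)=\sum_{a=1}^{n_i}A_{i,a}z^{-a},\qquad z=z_i .
$$
Let $F'$ consist of $h$ and, for every $i$, of the following functions:
\begin{itemize}
\item the coefficient of $z^{-a}$ in $\tr A_i(z)^j$, for $2\leq j\leq r$ and $j\leq a\leq(j-1)n_i$;
\item the coefficients of $p_k(A_{i,1})$, for $1\leq k<r$.
\end{itemize}
There are $n_ir(r-1)/2$ of them at $x_i$, so $F'$ has $N$ components.

These components commute. Indeed, for constant matrices $u,v$, the Lie--Poisson bracket satisfies
$$
\{\tr uA_i(z),\,\tr vA_i(w)\}=\pm\frac{\tr\big([u,v](A_i(z)-A_i(w))\big)}{z-w}.
$$
This vanishes when $u$ commutes with $A_i(z)$ and $v$ commutes with $A_i(w)$, so the functions of the first kind commute. The flows of those of the second kind conjugate $A_i(z)$ by constant matrices and preserve every $p_k(A_{i,1})$. Functions at different points commute, and $h$ commutes with $\mu$.

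\begin{theorem}\label{thm:flat}
If $m=1$ or $r=2$, then $F$ is a flat Lagrangian fibration. If $r=3$ and $m=2$, then $F'$ is a flat Lagrangian fibration.
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:crit}. Take a family over a smooth irreducible variety $T$ on which the map vanishes. We may shrink $T$ freely. A nilpotent matrix over a field lowers some full flag over that field. So we may assume that $\theta$ lowers a family of full flags of subbundles, and likewise for the other nilpotent matrices below. By Lemma \ref{lem:liou},
$$
\Phi=\sum_i\alpha(\mu_i,\ff_i),
$$
where $\mu_i$ and $\ff_i$ are the components at $x_i$. We show that each term is zero.

If $n_i=1$, all the blocks $\mu_i^{(k)}$ are nilpotent complex matrices. Choose a flag lowered by each of them. Applying Lemma \ref{lem:compare}(1) repeatedly reduces us to $\mu_i^{(1)}=0$.

If $r=2$, then $\mu_i^{(1)}=0$, and Lemma \ref{lem:compare}(2) applies.

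It remains to treat $F'$ when $r=3$ and $n_i=2$. The coefficients of $z^{-a}$ in $\tr A_i(z)^j$ with $a>(j-1)n_i$ vanish because $h=0$. Those with $a<j$ vanish identically. Hence $A_i(z)$ is nilpotent. Choose a full flag of subbundles of the trivial bundle on $\mathbb P^1\times T$ which it lowers. For local frames $g$ adapted to this flag, the expression
$$
\tr\big(A_i(z)\,d_Tg\,g^{-1}\big)\,dz
$$
does not depend on $g$. It is a rational one-form on $\mathbb P^1$, with values in one-forms on $T$, and its only poles are at $0$ and $\infty$. The residue theorem gives
$$
\alpha(\mu_i,\ff_0)=\alpha(A_{i,1},\ff_\infty),
$$
where $\ff_0$ is the flag modulo $z^2$ and $\ff_\infty$ is its value at infinity. The left side equals $\alpha(\mu_i,\ff_i)$ by Lemma \ref{lem:compare}(3). The right side vanishes as in the case $n_i=1$, since all the blocks of $A_{i,1}$ are nilpotent.

Thus Lemma \ref{lem:crit} applies. The image of the map is open, and it is stable under an action of $\C^\times$ with positive weights. It contains $0$, by Lemma \ref{lem:exist} applied to $b=0$ and a nilpotent Jordan block. So the map is surjective.
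\end{proof}

\subsection{An obstruction}

A conjugacy class of complex matrices meets the strictly upper triangular matrices in an isotropic subvariety \cite[Chapter 3]{CG}. Over truncated polynomial rings this can fail.

\begin{lemma}\label{lem:examples}
Let $(k,a)$ be $(4,3)$ or $(5,2)$, and put $R'=\C[t]/(t^a)$. There exist $\gamma\in\gl_k(R')$, with conjugacy class $O$, and a complex vector space $V$ of strictly upper triangular matrices, such that
\begin{enumerate}
\item a general element of $V$ lies in $O$ and has no zero entry on the superdiagonal;
\item $\dim V>\frac12\dim O$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $(4,3)$.} Let $V$ consist of the strictly upper triangular matrices whose superdiagonal entries are divisible by $t$. Then $\dim V=15$. Put $\varepsilon=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. In $2\times2$ blocks, a general element of $V$ is
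$$
\begin{pmatrix}t\,c\,\varepsilon&B\\0&t\,c'\varepsilon\end{pmatrix},\qquad c,c'\in R',\quad B\in\GL_2(R'),\quad B_{21}\in tR'.
$$
Put $P=c\,\varepsilon$ and $P'=c'B\varepsilon B^{-1}$. Conjugating by $\left(\begin{smallmatrix}1&0\\0&B\end{smallmatrix}\right)$ and then by $\left(\begin{smallmatrix}1&0\\tP&1\end{smallmatrix}\right)$ gives
$$
\begin{pmatrix}0&1\\-t^2P'P&t(P+P')\end{pmatrix}.
$$
The product $P'P$ is divisible by $B_{21}$, so the lower left block is zero. The matrix $P+P'$ has trace zero, its determinant is divisible by $B_{21}^2$, and in general it is nonzero modulo $t$. So modulo $t^2$ it is cyclic with characteristic polynomial $\lambda^2$, and hence conjugate to $\varepsilon$. Thus a general element of $V$ is conjugate to
$$
\gamma=\begin{pmatrix}0&1\\0&t\varepsilon\end{pmatrix}.
$$
A block matrix $(u_{ij})$ commutes with $\gamma$ exactly when $u_{21}=0$, $u_{11}=u_{22}-tu_{12}\varepsilon$ and $t[u_{22},\varepsilon]=0$. This leaves $12$ parameters in $u_{12}$ and $8$ in $u_{22}$. Hence $\dim O=48-20=28$.

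\emph{The case $(5,2)$.} Use blocks of sizes $3$ and $2$. Let $W$ be the space of traceless matrices whose diagonal blocks are divisible by $t$ and whose lower left block is zero. It has dimension $24$. Its strictly upper triangular elements form a subspace $V$ of dimension $16$, on which no superdiagonal entry vanishes identically. Let $\Gamma\subset\GL_5(R')$ be the subgroup of matrices whose lower left block is divisible by $t$. It has dimension $44$ and codimension $6$, and it preserves $W$. Define $\gamma\in V$ by
$$
\gamma e_1=0,\quad\gamma e_2=te_1,\quad\gamma e_3=te_2,\quad\gamma e_4=e_2,\quad\gamma e_5=e_3,
$$
and write $\gamma=\left(\begin{smallmatrix}tP&B\\0&0\end{smallmatrix}\right)$ with $P$ and $B$ constant.

An element $\left(\begin{smallmatrix}u&v\\tw&u'\end{smallmatrix}\right)$ of the Lie algebra of $\Gamma$, with $w$ constant, commutes with $\gamma$ exactly when
$$
[u,P]\equiv Bw \pmod t,\qquad wB=0,\qquad uB-Bu'=tPv .
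$$
Work first modulo $t$. Then $u$ preserves the image $\langle e_2,e_3\rangle$ of $B$, and $[u,P]$ vanishes on that image. If $ue_3=ce_3+c'e_2$, then $ue_2=Pue_3=ce_2+c'e_1$, so $c'=0$. Also $ue_1=Pue_2=ce_1$. Hence $u\equiv c$ and $u'\equiv c$ modulo $t$, and $w=0$. The block $v$ is arbitrary, which gives $12$ parameters. The $13$ coefficients of $t$ in $u$ and $u'$ satisfy $6$ equations, which are independent because $B$ is injective.

So the stabilizer of $\gamma$ in $\Gamma$ has dimension $1+12+7=20$, and its $\Gamma$-orbit has dimension $24$. This orbit is therefore open in $W$, and it contains a dense open subset of $V$. Finally $\dim O\leq24+6=30$.
\end{proof}

\begin{theorem}\label{thm:no}
Let $g_X\geq2$. Suppose that $r\geq5$ and $m\geq2$, or that $r=4$ and $m\geq3$. Then every morphism from $\M$ to an affine variety has a fiber which is not isotropic.
\end{theorem}

\begin{proof}
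By Theorem \ref{thm:fun} it suffices to find a fiber of $\rho$ which is not isotropic. Say $n_1=m$. Choose $(k,a)$ in Lemma \ref{lem:examples} with $k\leq r$ and $a\leq m$. Setting $t=z_1$ and multiplying by $z_1^{m-a}$ embeds $\gl_k(R')$ equivariantly in $\gl_k(R)$. In this way we regard $\gamma$, $O$ and $V$ as lying in $\gl_k(R)\subset\gl_r(R)$. Let $V^\circ\subset V$ be the dense open set where Lemma \ref{lem:examples}(1) holds.

Take $E=\Lambda_1\oplus\dots\oplus\Lambda_r$, where the line bundles $\Lambda_i$ have nondecreasing degrees, differing by at most one, with sum $d$. Choose $\Lambda_1,\dots,\Lambda_k$ general. For $i\geq k$, let $\Lambda_{i+1}$ be $\Lambda_i$ or $\Lambda_i(y)$ with $y\notin D$, according to its degree. Fix a framing $\delta_0$ compatible with the direct sum.

For $i<j\leq k$, the line bundle $\Lambda_i^{-1}\otimes\Lambda_j$ is general of degree $0$ or $1$, so it has no sections. By Serre duality, the restriction of $H^0(\Hom(\Lambda_j,\Lambda_i)\otimes L)$ to $D$ is surjective. Choosing linear right inverses, we lift each $\eta\in V$ to a strictly upper triangular Higgs field. For each $i$ with $k\leq i<r$, add to it a fixed nonzero section of $\Hom(\Lambda_{i+1},\Lambda_i)\otimes K_X$, a line bundle equal to $K_X$ or $K_X(-y)$. The resulting field $\theta_\eta$ is nilpotent, and has polar part $\eta$ in the framing $\delta_0$.

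If $\eta\in V^\circ$, no superdiagonal entry of $\theta_\eta$ is zero. Its invariant subbundles are then the sums $\Lambda_1\oplus\dots\oplus\Lambda_i$, so $(E,\theta_\eta)$ is semistable.

Every unit of $R$ has a $k$-th root, so $\mathrm{SL}_k(R)$ is transitive on $O$. Hence
$$
T=\{g\in\mathrm{SL}_k(R)\,:\,g^{-1}\gamma g\in V^\circ\}
$$
is smooth, and $g\mapsto g^{-1}\gamma g$ is a submersion from $T$ onto $V^\circ$. Define
$$
\iota:T\longrightarrow\M,\qquad g\longmapsto(E,\ g\delta_0,\ \theta_{g^{-1}\gamma g}).
$$
Along $\iota$ we have $h=0$ and $\mu=\gamma$, and the framed determinant is constant. So $\iota(T)$ lies in one fiber of $\rho$.

By Lemma \ref{lem:liou}, $\iota^*\Phi=\langle\gamma,dg\,g^{-1}\rangle$. Its differential $\iota^*\Psi$ is, up to sign, the pullback of the Kirillov--Kostant form of $O$. That form is nondegenerate and $\dim V^\circ>\frac12\dim O$, so it does not vanish on $V^\circ$. Therefore $\iota^*\Psi\neq0$.
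\end{proof}

Theorems \ref{thm:flat} and \ref{thm:no} together give the following.

\begin{corollary}
Let $g_X\geq2$ and $r\geq5$. Then $\M$ admits a Lagrangian fibration if and only if $D$ is reduced.
\end{corollary}

\begin{remark}
For $r=3$ with $m\geq3$, and for $r=4$ with $m=2$, we do not know whether a Lagrangian fibration exists. Theorem \ref{thm:int} holds in these cases too, so only the special fibers are in question.
\end{remark}

\end{document}
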